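\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\rhomin}{\rho_{\min}}
\newcommand{\rL}{\rho_{\mathtt L}}
\newcommand{\rO}{\rho_{\mathtt O}}
\newcommand{\bmax}{b_{\max}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of Temporal Guarantees\\ in Budgeted Sequential Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A budget-constrained bidder can pace her spending by raising her bid when she underspends and lowering it when she overspends. Fikioris, Kleinberg, Kolumbus, Mansour, and Tardos showed that when all agents in a repeated first-price auction do this, their wins are spread almost evenly over time. After $O(\sqrt T\log T)$ of the $T$ rounds, each agent receives her proportional share of every interval of length $O(\sqrt T)$, up to an additive constant. Their proof views the dynamics as subgradient descent and passes through five phases of convergence.

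We prove this theorem with two short inductions. One keeps the bids below a fixed ceiling, and the other keeps them above a rising floor. The argument uses no convex analysis, applies to every learning rate in $(0,1)$, and gives a stronger bound, whose error terms depend on the number of agents instead of the inverse of the smallest budget share. We also give short proofs of the other two guarantees of their paper, on adversarial opponents and on equal budgets.
\end{abstract}

\section{Introduction}

Bidders in advertising auctions have budgets that must last for many rounds, and they rely on simple feedback rules to spend them. Such a bidder wants a fair number of wins, whatever her competitors do. She may also want these wins to arrive regularly, rather than in bursts.

Fikioris, Kleinberg, Kolumbus, Mansour, and Tardos~\cite{FKKMT26} showed that one rule serves both purposes when all wins are equally valuable. An agent $i$ with budget $\rho_iT$ for $T$ rounds, who bids $b_i^{(t)}$ and pays $p_i^{(t)}$ in round $t$, next bids
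\begin{equation}\label{eq:update}
    b_i^{(t+1)}=b_i^{(t)}+\eta\bigl(\rho_i-p_i^{(t)}\bigr).
\end{equation}
Here $\eta$ is the learning rate, typically $1/\sqrt T$, and the shares $\rho_i$ of the $n$ agents sum to $1$. Their main theorem concerns the \emph{discrepancy} of this rule in self-play: the difference between $\rho_i\tau$ and the number of wins of agent $i$ in $\tau$ consecutive rounds. The rule takes one line to state, but the proof of the theorem is long. The purpose of this paper is to give a proof that is nearly as simple as the rule.

\subsection{Our Results}

\paragraph{Discrepancy in self-play}
Let $\rhomin=\min_i\rho_i$. The main theorem of~\cite[Theorem~4.1]{FKKMT26} states that, for $\eta\ll\rhomin$, agent $i$ wins at least
\[
    \rho_i\tau-\frac{6}{\rhomin}\,\eta\rho_i\tau-\frac{18}{\rhomin}
\]
times in every interval of length $\tau$ that starts at or after round $\frac{6}{\eta\rhomin}\log\frac1\eta$. We prove that, for every $\eta\in(0,1)$, she wins at least
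\[
    \rho_i\tau-(n-1)\,\eta\rho_i\tau-2n
\]
times in every such interval that starts at or after round $1+\frac{1}{\eta\rhomin}\log\frac1\eta$ (Theorem~\ref{thm:main}). Since $n\le1/\rhomin$, this implies their statement with its original constants (Corollary~\ref{cor:original}). We also prove an upper bound of the same form. The complete proof consists of identity~\eqref{eq:telescope} and Section~\ref{sec:general}.

\paragraph{Optimizers and equal budgets}
The two other guarantees of~\cite{FKKMT26} are not needed for the main theorem, but they also have short proofs. An agent with share $\rho$ wins at least $\rho T-3\sqrt T$ rounds against arbitrary budgeted opponents (Theorem~\ref{thm:adv}). Agents with equal budgets eventually win in round-robin order, and we show that this happens after round $1+n/\eta$ (Theorem~\ref{thm:equal}).

\subsection{Our Techniques}

As observed in~\cite{FKKMT26}, low discrepancy follows once all bids stay within $O(\eta)$ of $1$, and the difficulty is to show that they do. That paper identifies the dynamics with subgradient descent on a non-smooth convex function and uses quadratic growth to bring the bids within $O(\sqrt\eta)$ of $1$. It then brings them within $O(\eta)$ of their average, and then brings the average within $O(\eta)$ of $1$. The last two steps are repeated to improve the dependence on $\rhomin$. The analysis assumes $\eta\le\rhomin^5/667$.

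We replace all of these steps by two invariants that hold from the first round. Both concern the total height of the bids above some level.

The total height above the fixed level $1-\eta$ is always \emph{at most} $n\eta$. The reason is that a winner who bids at least $1$ removes as much height as all the agents together add, while if the winner bids less than $1$, there is little height to begin with.

For the lower bound we use a floor that rises geometrically towards $1-n\eta$. All bids stay above the floor, and their total height above it is always \emph{at least} $n\eta$. These two statements support each other. The second makes the winning bid high enough that paying does not push it through the floor. The first caps the winning bid in terms of the total height, so that paying does not remove too much of that height.

\subsection{Related Work}

\paragraph{Pacing in Budgeted Auctions}
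The closest work is~\cite{FKKMT26}, and we know of no other proof of its main theorem. The model, the rule, and the three guarantees are due to that paper, as is the step from nearly constant bids to low discrepancy. We reprove everything that we use. Convergence of pacing in self-play was studied earlier by Balseiro and Gur~\cite{BG19}, for second-price auctions with random values. Fikioris, Sivan, and Tardos~\cite{FST26} have since extended the analysis of a learner against an optimizer to random values.

\paragraph{Cup Games and Fair Scheduling}
If every winner paid exactly $1$, then~\eqref{eq:update} would be the greedy rule for the chairman assignment problem~\cite{Tij80,HT26}. This is closely related to emptying the fullest cup in a cup game~\cite{DS87,ABF03}, and both of our invariants have precedents in that setting. Bounding the total content of the fullest cups by induction is the standard analysis of greedy emptying, and our ceiling is an argument of this kind. It is also folklore that, when the sum of the coordinates is conserved, subtracting a unit from the largest one leaves it at most a unit below the average. In the auction the price varies, so the sum of the bids is not conserved and starts far from its limit. The rising floor adapts the folklore argument to this situation.

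\section{Definitions and the Bidding Rule}

There are $T$ rounds and $n$ agents. Agent $i$ has budget $\rho_iT$, where $\rho_i>0$ and $\sum_i\rho_i=1$; in particular $\rhomin\le1/n$. In every round one highest bidder wins, with ties broken arbitrarily. The winner pays her bid, and the others pay nothing. Section~\ref{sec:adv} also allows the winner to pay the second-highest bid instead. Logarithms are natural, and $z^+=\max\{z,0\}$.

An agent \emph{follows the rule} if she starts from a bid $b_i^{(1)}\in[0,\rho_i]$ and updates it by~\eqref{eq:update} with $\eta\in(0,1)$. This is the Primal Budget Pacing Algorithm of~\cite{FKKMT26}. The update also defines $b_i^{(T+1)}$, and our bounds on bids include this last value. Summing~\eqref{eq:update} over $\tau$ rounds gives
\begin{equation}\label{eq:telescope}
    \sum_{t=s}^{s+\tau-1}p_i^{(t)}=\rho_i\tau+\frac{b_i^{(s)}-b_i^{(s+\tau)}}{\eta}.
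\end{equation}
The budget constraint therefore takes care of itself, as noted in~\cite[Lemma~2.1]{FKKMT26}.

\begin{lemma}\label{lem:budget}
An agent who follows the rule, and never pays more than her bid, pays at most $\rho_i\tau$ in the first $\tau$ rounds.
\end{lemma}

\begin{proof}
We have $b_i^{(t+1)}\ge(1-\eta)b_i^{(t)}+\eta\rho_i$ and $\rho_i\ge b_i^{(1)}$. By induction, $b_i^{(t)}\ge b_i^{(1)}$ for all $t$. Now apply~\eqref{eq:telescope} with $s=1$.
\end{proof}

\section{The Bidding Rule against a Budgeted Opponent}\label{sec:adv}

In this section only one agent, the Learner, follows the rule. The others act together as an Optimizer, who may bid in any way that respects his budget. The later sections do not depend on this one.

\begin{theorem}[{\cite[Theorem~3.1]{FKKMT26}}]\label{thm:adv}
Let the Learner have budget $\rL T$, initial bid $\rL$, and learning rate $\eta=1/\sqrt T$. In both first- and second-price auctions, an Optimizer with budget $\rO T$ wins at most $\frac{\rO}{\rL+\rO}T+3\sqrt T$ rounds.
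\end{theorem}

We keep two ideas of the original proof: a comparison with first-price payments, and a quadratic potential. Pooling the two budgets lets us do without its Lagrangian program.

\begin{proof}
The case $T=1$ is trivial, so let $\eta<1$. Rescale money so that $\rL+\rO=1$, and write $\rho=\rL$. Let $x_t\in\{0,1\}$ indicate that the Learner wins round $t$, and define
\[
    a_1=\rho,\qquad a_{t+1}=a_t+\eta(\rho-x_ta_t).
\]
The Learner's true bids satisfy $b^{(t+1)}\ge(1-\eta x_t)b^{(t)}+\eta\rho$, so $a_t\le b^{(t)}$ by induction. In either format the Optimizer pays at least $b^{(t)}$ when he wins, so $\sum_t(1-x_t)a_t\le(1-\rho)T$. Lemma~\ref{lem:budget}, applied to bids $a_t$ and payments $x_ta_t$, gives $\sum_tx_ta_t\le\rho T$. Hence $\sum_ta_t\le T$.

Expanding the square,
\begin{align*}
    \frac{(a_{t+1}-2)^2-(a_t-2)^2}{2\eta}
    &=\rho(a_t-2)+x_t-x_t(a_t-1)^2+\frac\eta2(\rho-x_ta_t)^2\\
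    &\le\rho(a_t-2)+x_t+\eta.
\end{align*}
The inequality is immediate when $x_t=0$. When $x_t=1$ it follows from $\frac12(\rho-a_t)^2\le(a_t-1)^2+(1-\rho)^2$. Now sum over $t\in[T]$. The left side telescopes to at least $-(\rho-2)^2/(2\eta)\ge-2/\eta$, and the right side sums to at most $-\rho T+\sum_tx_t+\eta T$. So the Learner wins at least $\rho T-\eta T-2/\eta=\rho T-3\sqrt T$ rounds.
\end{proof}

\section{Interval Discrepancy with Arbitrary Budgets}\label{sec:general}

From now on the auction is first-price, and all agents follow the rule with the same $\eta\in(0,1)$. This section proves the main theorem.

\begin{theorem}\label{thm:main}
Let $W$ be the number of wins of agent $i$ in $\tau$ consecutive rounds, the first of which is $s\ge1+\frac1{\eta\rhomin}\log\frac1\eta$. Then
\[
    W\ge\rho_i\tau-(n-1)\,\eta\rho_i\tau-2n.
\]
If $(n+1)\eta\le\frac12$, then also $W\le\rho_i\tau+2(n+1)\,\eta\rho_i\tau+4n$.
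\end{theorem}

Write $\bmax^{(t)}$ for the winning bid of round $t$. It is convenient to perform the update~\eqref{eq:update} in two steps.
\begin{enumerate}
    \item \emph{Charge:} the winner's bid drops from $\bmax^{(t)}$ to $(1-\eta)\bmax^{(t)}$.
    \item \emph{Refill:} the bid of every agent $i$ rises by $\eta\rho_i$, which adds $\eta$ in total.
\end{enumerate}
We bound the bids from above in Section~\ref{ssec:ceiling} and from below in Section~\ref{ssec:floor}. The two arguments are independent of each other.

\subsection{A fixed ceiling}\label{ssec:ceiling}

The first invariant limits the total height of the bids above $1-\eta$.

\begin{lemma}\label{lem:ceiling}
For every $t$,
\[
    \sum_i\bigl(b_i^{(t)}-(1-\eta)\bigr)^+\le n\eta.
\]
In particular, every bid is at most $1+(n-1)\eta$.
\end{lemma}

\begin{proof}
We use induction on $t$. The initial bids are at most $1$, so each term starts at most $\eta$. The refill adds at most $\eta$ to the sum. It is therefore enough to show that the sum is at most $(n-1)\eta$ after the charge.

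If $\bmax^{(t)}\ge1$, the winner's bid is still at least $1-\eta$ after the charge, so the sum falls by the full amount $\eta\bmax^{(t)}\ge\eta$. If $\bmax^{(t)}<1$, the winner's term is $0$ after the charge, and each of the other $n-1$ terms is less than $\eta$.
\end{proof}

\subsection{A rising floor}\label{ssec:floor}

The floor must rise slowly enough for the agent with the smallest budget to keep ahead of it. Define
\[
    \e_t=(1-\eta\rhomin)^{t-1},\qquad \ell_t=1-n\eta-\e_t,
\]
so that $\ell_{t+1}-\ell_t=\eta\rhomin\e_t$. Let $H_t=\sum_i\bigl(b_i^{(t)}-\ell_t\bigr)$ be the total height of the bids above the floor.

\begin{lemma}\label{lem:floor}
For every $t$, all bids $b_i^{(t)}$ are at least $\ell_t$, and $H_t\ge n\eta$.
\end{lemma}

\begin{proof}
Both claims hold for $t=1$, since $\ell_1=-n\eta$ and the initial bids are non-negative. Suppose that they hold in round $t$. Then $H_t$ is a sum of $n$ non-negative terms, so the largest term lies between $H_t/n\ge\eta$ and $H_t$. That is,
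\begin{equation}\label{eq:sandwich}
    \ell_t+\eta\le\bmax^{(t)}\le\ell_t+H_t.
\end{equation}

By the left inequality and $\ell_t+\eta\le1$, the charge leaves the winner's bid at least
\[
    (1-\eta)(\ell_t+\eta)=\ell_t+\eta(1-\ell_t-\eta)\ge\ell_t.
\]
So all bids are still at least $\ell_t$ after the charge. The refill raises each of them by at least $\eta\rhomin\ge\ell_{t+1}-\ell_t$, which proves the first claim for round $t+1$.

By the right inequality in~\eqref{eq:sandwich} and $n\rhomin\le1$,
\begin{align*}
    H_{t+1}&=H_t+\eta\bigl(1-\bmax^{(t)}\bigr)-n\eta\rhomin\e_t\\
    &\ge H_t+\eta(1-\ell_t-H_t)-\eta\e_t
    \;=\;(1-\eta)H_t+\eta\cdot n\eta\;\ge\;n\eta.\qedhere
\end{align*}
\end{proof}

\subsection{From bids to wins}

It remains to divide an agent's spending by the price of a win, as in~\cite[Lemma~4.2]{FKKMT26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\ge s$ we have $\e_t\le e^{-\eta\rhomin(t-1)}\le\eta$. Lemmas~\ref{lem:ceiling} and~\ref{lem:floor} then give
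\[
    1-(n+1)\eta\le b_i^{(t)}\le1+(n-1)\eta.
\]
This range has width $2n\eta$, so by~\eqref{eq:telescope} agent $i$ pays between $\rho_i\tau-2n$ and $\rho_i\tau+2n$ during the interval. Each of her $W$ wins has a price in the same range. Hence
\[
    \bigl(1+(n-1)\eta\bigr)W\ge\rho_i\tau-2n
    \qquad\text{and}\qquad
    \bigl(1-(n+1)\eta\bigr)W\le\rho_i\tau+2n.
\]
The lower bound follows from $1-z\le\frac1{1+z}\le1$ for $z\ge0$. The upper bound follows from $\frac1{1-z}\le1+2z\le2$ for $0\le z\le\frac12$.
\end{proof}

The original statement is now a matter of comparing constants, and it needs no assumption relating $\eta$ to $\rhomin$.

\begin{corollary}[{\cite[Theorem~4.1]{FKKMT26}}]\label{cor:original}
In any $\tau$ consecutive rounds starting at $s\ge\frac6{\eta\rhomin}\log\frac1\eta$, agent $i$ wins at least $\rho_i\tau-\frac6{\rhomin}\eta\rho_i\tau-\frac{18}{\rhomin}$ times.
\end{corollary}

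\begin{proof}
If $\eta\ge1/6$, the bound is negative. Otherwise $\frac1{\eta\rhomin}\log\frac1\eta\ge1$, so $s$ satisfies the hypothesis of Theorem~\ref{thm:main}. Now use $n\le1/\rhomin$.
\end{proof}

For $\eta=1/\sqrt T$ and $T\ge4(n+1)^2$, Theorem~\ref{thm:main} gives discrepancy $O(n)$ on every interval of length $O(\sqrt T)$, after $O(\sqrt T\log T/\rhomin)$ initial rounds.

\section{Interval Discrepancy with Identical Budgets}\label{sec:equal}

When all shares are equal, the refill does not change the order of the bids, and the schedule of wins becomes exactly periodic.

\begin{theorem}\label{thm:equal}
Let $n\ge2$ and $\rho_i=1/n$ for all $i$. In the rounds $t>1+n/\eta$, the agents win in round-robin order. Every interval of such rounds has discrepancy at most $\frac{n-1}n$ for every agent.
\end{theorem}

This implies~\cite[Theorem~5.1]{FKKMT26}, whose starting round is later: since $\log\frac1\eta>1-\eta$, we have $\frac{n^2}{2\eta}\log\frac1\eta+n+1>1+\frac n\eta$. As in that paper, we show that each winner moves to the back of the order. The next lemma replaces its estimate of the ratio between the lowest and highest bids.

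\begin{lemma}\label{lem:close}
With equal shares, if agent $i$ has won before round $t$, then $b_i^{(t)}>(1-\eta)\bmax^{(t)}$.
\end{lemma}

\begin{proof}
Suppose that $i$ wins round $t$, or that the inequality holds in round $t$. In both cases her bid after the charge is at least $(1-\eta)\bmax^{(t)}$. Therefore
\[
    b_i^{(t+1)}\ge(1-\eta)\bmax^{(t)}+\frac\eta n>(1-\eta)\Bigl(\bmax^{(t)}+\frac\eta n\Bigr)\ge(1-\eta)\bmax^{(t+1)}.
\]
The lemma follows by induction from her first win.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Fix $t>1+n/\eta$. The smallest term of the sum in Lemma~\ref{lem:ceiling} is at most $\eta$, so the lowest bid is at most $1$. An agent who has never won bids at least $(t-1)\eta/n>1$. Hence the lowest bidder has already won, and by Lemma~\ref{lem:close} every bid exceeds $(1-\eta)\bmax^{(t)}$.

The charge thus puts the winner of round $t$ strictly below all other agents. Refills are equal, so she stays below each other agent until that agent wins. She therefore cannot win again before all the others have won. It follows that any $n$ consecutive rounds after round $1+n/\eta$ have $n$ distinct winners, so the sequence of winners has period $n$. In $\tau$ such rounds each agent wins $\lfloor\tau/n\rfloor$ or $\lceil\tau/n\rceil$ times, and both numbers are within $\frac{n-1}n$ of $\tau/n$.
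\end{proof}

\end{document}
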